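# Stability islands and ergodicity of convex billiards in a gravitational field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Da Costa, Dettmann and Leonel found numerically that circular, elliptic and oval billiards appear ergodic at some energies under gravity. They asked for proofs, and for a sufficient condition for ergodicity. We prove two theorems. The first applies to a class of analytic tables containing all three models. A sliding particle leaves the wall where the normal force vanishes. Whenever its orbit then closes up symmetrically as the energy is varied, a sequence of energy intervals with stability islands accumulates at the closing energy. Every table in the class has closing energies, and none of them is isolated. For the circle there is one between any two of the reported apparently ergodic energies, and for every ellipse we give one in closed form. The second theorem gives a curvature condition that implies ergodicity. It yields strictly convex tables without corners, arbitrarily close to the circle, which are ergodic and hyperbolic throughout an arbitrarily long interval of energies. Their boundaries are analytic except for two jumps of curvature.

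## I. Introduction

Convex billiards have served since Birkhoff as a test of the border between regular and chaotic motion. Lazutkin [2] showed that a sufficiently smooth table of positive curvature is never ergodic, because invariant curves confine the orbits that run along the wall. Convex tables of lower smoothness can be ergodic through defocusing [3–5]. The classical examples have flat sides. Strictly convex examples were obtained recently by Fan and Hasselblatt [6], and these have corners.

A constant force changes the picture. The gravitational wedge [7] is hyperbolic and ergodic when it is wide enough [8, 9]. Hyperbolicity is also known for dispersing billiards with weak forces or on suitable curved surfaces [10, 11]. None of these results covers a convex table without corners.

For such tables the evidence comes from da Costa, Dettmann and Leonel [1]. With $g=1/2$ they saw no islands in the unit circle at $E=0.58$, $0.72$ and $0.8$, nor in the ellipse with semiaxes $1.2$ and $1$ at $E=0.824$ and $0.9$. An oval behaved similarly, and islands were visible at some intermediate energies. They left open the rigorous analysis of these examples and the search for a gravitational analogue of defocusing. We know of no later theorem on either question.

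Small islands have been found in other apparently ergodic systems. Dullin and Bäcker [12] found them in limaçon billiards, Turaev and Rom-Kedar [13] near singular periodic orbits of softened billiards, and Bunimovich and Grigo [14] in smoothed stadia. We follow these authors in looking near a singular orbit. Ours slides along the wall for part of its period, so the stable orbits that approach it have unboundedly many collisions.

The aim of this paper is to prove one result in each direction. Theorem 1 produces infinitely many families of islands in the models of Ref. [1]. Its main tool is a boundary coordinate in which variations of an orbit grow monotonically, however many collisions occur. Theorem 2 proves ergodicity for a class of strictly convex $C^1$ tables. It builds on Wojtkowski's convex scattering arcs [4] and the local ergodic theorem of Liverani and Wojtkowski [5].

Section II describes the model. Section III identifies the energy regimes and states Theorem 1, which is proved and applied in Sec. IV. Section V treats ergodicity, and Sec. VI lists what remains open.

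## II. The model and the map

A particle of unit mass moves in a bounded convex table, symmetric about the vertical $y$-axis, and is reflected specularly. We rescale time so that $g=1$ and call the conserved quantity
$$h=y+\tfrac12|v|^2$$
the energy. If $O$ is the lowest point of the table, the energy used in Ref. [1] is $E=g(h-y_O)$. Numerical values of $E$ always refer to $g=1/2$. Ergodicity means ergodicity of the flow with respect to Liouville measure at fixed energy.

Orient the wall counterclockwise. Let $\phi$ be its tangent angle, with $\phi=0$ at $O$, and let $\kappa$ be its curvature. In the region $y<h$, flights are geodesics of the Jacobi metric $2(h-y)(dx^2+dy^2)$. This metric is conformal, so the reflection law is unchanged. The geodesic curvature of the wall is
$$k=\frac{\kappa|v|^2+\cos\phi}{|v|^3}.\tag{1}$$
The numerator is the normal force on a sliding particle.

Let $s$ be Jacobi arclength on the wall and $\alpha$ the angle from the tangent to the outgoing velocity. The collision map preserves $\sin\alpha\,ds\,d\alpha$. A variation $(\delta s,\delta\alpha)$ at fixed energy gives transverse Jacobi fields whose values at the collision are
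$$
\begin{aligned}
\text{outgoing:}\quad&J=-\sin\alpha\,\delta s,&J'&=k\,\delta s+\delta\alpha,\\
\text{incoming:}\quad&J=\sin\alpha\,\delta s,&J'&=k\,\delta s-\delta\alpha.
\end{aligned}\tag{2}
$$
Expanding the wall in normal coordinates shows that the short geodesic from $s$ to $s+\Delta$ starts at the angle
$$\alpha=\tfrac12k(s)\Delta+\tfrac16k_s(s)\Delta^2+O(\Delta^3).\tag{3}$$

We use the following form of Herman's last geometric theorem [15]. An elliptic fixed point of a smooth area-preserving surface map with Diophantine rotation number is surrounded by arbitrarily small invariant curves. No twist condition is needed. We call the region inside such a curve an *island*. An island rules out ergodicity.

## III. Energy regimes

Suppose that $\kappa>0$, and put
$$H(\phi)=y-\frac{\cos\phi}{2\kappa},\qquad\text{so that}\qquad k=\frac{2\kappa(h-H)}{|v|^3}.\tag{4}$$
We call the symmetric table **admissible** if its wall is real analytic, $\kappa>0$, and $dH/d\phi>0$ for $\pi/2<\phi<\pi$. We shall see that all three models of Ref. [1] are admissible.

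A particle sliding to the right from $O$ has three regimes. For $h<H(\pi/2)$ it oscillates on the lower part of the wall. For $h>H(\pi)$ it slides all the way round. For
$$H(\pi/2)<h<H(\pi)\tag{5}$$
it reaches a unique point $D=D(h)$ of the upper right wall where $H=h$. On the arc from $O$ to $D$ we have $y<h$, and $k>0$ except for a simple zero at $D$. The particle leaves the wall tangentially at $D$. We call its subsequent motion the **detached orbit**. For the unit circle, (5) is the range $0.5<E<1.25$.

The involution $\mathcal R(x,y,v_x,v_y)=(-x,y,v_x,-v_y)$ reverses time. It fixes every collision at $O$, and every apex of a flight that lies on the axis. We call these *symmetric states*. Near such a state we use a Poincaré section with canonical coordinates $(X,P)$:

- For a collision, $X$ is signed Euclidean arclength from $O$ and $P$ is the tangential velocity.
- For an apex, the section is $v_y=0$ and $(X,P)=(x,v_x)$.

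In both cases $\mathcal R(X,P)=(-X,P)$.

Suppose that at energy $h_0$ the detached orbit reaches a symmetric state after finitely many contacts with the wall, all transversal. Following the same collisions for nearby $h$ defines analytic functions $X(h)$ and $P(h)$, with $X(h_0)=0$. We call $h_0$ a **closing energy** if $X(h)$ changes sign there.

**Theorem 1.** *Consider an admissible table.*

*(a) Let $h_0$ be a closing energy. For every large $n$ there is a nonempty open interval $I_n$ of energies carrying an elliptic periodic orbit that makes $n$ short hops from $O$ to the vicinity of $D$. For almost every $h\in I_n$ this orbit is surrounded by an island, so the billiard is not ergodic. The intervals converge to $h_0$. If $X'(h_0)\ne0$, they lie within $O(n^{-6/5})$ of $h_0$.*

*(b) Closing energies exist, and each of them is a limit of other closing energies.*

The closure of the set of closing energies is therefore a nonempty perfect set, and in particular uncountable. No open interval on which almost every energy is ergodic can meet it.

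## IV. Periodic orbits

Throughout this section $h$ is close to a fixed $h_0$ in the range (5), and estimates are uniform in $h$. We write $u\asymp v$ when $u/v$ lies between positive constants. A *short hop* is a flight between wall points closer than a small fixed distance.

### A. Hops along the wall

Put $s=0$ at $D$, so that $s<0$ towards $O$, and define
$$\sigma=-\Big(\int_s^0k^{2/3}\,ds\Big)^{3/5}.$$
The integral is Lazutkin's parameter [2]. Since $k$ has a simple zero, $\sigma$ equals $s$ times a positive analytic function of $(s,h)$. It is an analytic coordinate on an arc extending slightly beyond $O$ and $D$, and
$$k^{2/3}s_\sigma=\tfrac53|\sigma|^{2/3}\qquad(\sigma<0).\tag{6}$$

Write the starting angle of the short geodesic from $\sigma$ to $\sigma'>\sigma$ as $(\sigma'-\sigma)A(\sigma,\sigma')$. The function $A$ is analytic near the diagonal, and the angle of arrival is $(\sigma'-\sigma)A(\sigma',\sigma)$. Subscripts $1$ and $2$ will denote partial derivatives. By (3) and (6), on the diagonal,
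$$A=\tfrac12ks_\sigma,\qquad \frac{A_2}{A}=\frac{s_{\sigma\sigma}}{2s_\sigma}+\frac{k_\sigma}{3k}=\frac1{3\sigma}.$$
Define the positive analytic function $\gamma$ by $ks_\sigma=-6\sigma\gamma(\sigma)$. Then
$$A=\gamma(\sigma)B(\sigma,\sigma'),\qquad B=-(2\sigma+\sigma')+(\sigma'-\sigma)^2e(\sigma,\sigma'),\tag{7}$$
with $e$ analytic. For collisions $\sigma_j$ with hop lengths $\ell_j=\sigma_{j+1}-\sigma_j$, the reflection law becomes
$$\ell_jB(\sigma_j,\sigma_{j+1})=\ell_{j-1}B(\sigma_j,\sigma_{j-1}).\tag{8}$$

**Lemma 1.** *Let $\sigma_{n-1}=-\lambda<\sigma_n\le0$, with $\lambda$ small. These are consecutive collisions of an orbit. Followed backwards, this orbit makes shorter and shorter hops and passes $O$ after finitely many of them. Until then,*
$$|\sigma_{j-1}|^{5/3}-|\sigma_j|^{5/3}\asymp\ell_{n-1}\lambda^{2/3}.\tag{9}$$

*Proof.* The function
$$\ell\mapsto\ell B(\sigma,\sigma-\ell)=\ell\,\big(-3\sigma+\ell+O(\ell^2)\big)\tag{10}$$
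is strictly convex and vanishes at $0$. It therefore takes each small positive value exactly once for $\ell>0$. Hence a short geodesic with positive angle of arrival meets the wall only at its ends, and is a true flight.

Since $B_2<0$, Eq. (8) determines $\ell_{j-1}\in(0,\ell_j)$. Also $\ell_j\le|\sigma_j|$, so
$$\frac{\ell_j}{\ell_{j-1}}=\frac{3|\sigma_j|+\ell_{j-1}+O(\ell_j^2)}{3|\sigma_j|-\ell_j+O(\ell_j^2)}\le3.$$
Taking logarithms gives
$$\log\frac{\ell_j}{\ell_{j-1}}=\frac23\log\frac{|\sigma_{j-1}|}{|\sigma_j|}+O\Big(\frac{\ell_j^2}{\sigma_j^2}\Big).$$
We have $\ell_j\le\lambda$ and $|\sigma_{j-1}|\le2|\sigma_j|$, so
$$\frac{\ell_j^2}{\sigma_j^2}\le6\lambda\Big(\frac1{|\sigma_j|}-\frac1{|\sigma_{j-1}|}\Big).$$
The sum of these terms over $j\le n-1$ is at most $6$. Thus $\ell_j|\sigma_j|^{2/3}\asymp\ell_{n-1}\lambda^{2/3}$. This gives (9), which in turn shows that $O$ is passed in finitely many hops. ∎

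**Lemma 2.** *Let $\xi_j=\delta\sigma_j$ be a variation, at fixed energy, of an orbit of short hops $\sigma_0<\dots<\sigma_n\le0$. If $0\le\xi_0<\xi_1$, then $\xi_1<\xi_2<\dots<\xi_n$.*

*Proof.* Let $\Gamma=(B_1+B_2)/B$. By (7), $\Gamma_2=(-3+O(\sigma'-\sigma))/B^2$, which is negative wherever $B>0$. The logarithmic variation of (8) is
$$c_j^+(\xi_{j+1}-\xi_j)=c_j^-(\xi_j-\xi_{j-1})+\big[\Gamma(\sigma_j,\sigma_{j-1})-\Gamma(\sigma_j,\sigma_{j+1})\big]\xi_j,$$
where
$$c_j^+=\frac1{\ell_j}+\frac{B_2}{B}(\sigma_j,\sigma_{j+1}),\qquad c_j^-=\frac1{\ell_{j-1}}-\frac{B_2}{B}(\sigma_j,\sigma_{j-1}).$$
The bracket and $c_j^-$ are positive. So is $c_j^+$, because $B+\ell_jB_2=3|\sigma_j|-2\ell_j+O(\ell_j^2)>0$. The claim follows by induction. ∎

### B. Linear stability

We now prove Theorem 1(a).

**A family of orbits.** Fix a large $n$ and prescribe
$$\sigma_{n-1}=-\lambda,\qquad\sigma_n=-\rho\lambda,\qquad0\le\rho\le\tfrac12 .$$
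Going backwards determines $\sigma_0$, which tends to $0$ with $\lambda$. The variation $\partial/\partial\lambda$ has $|\xi_n|<|\xi_{n-1}|$, so Lemma 2 excludes $\partial\sigma_0/\partial\lambda=0$. By Lemma 1 and the implicit function theorem, there is an analytic function $\lambda(\rho,h)\asymp n^{-3/5}$ for which $\sigma_0=\sigma_O$. These orbits start in a symmetric state.

Write $\gamma=\gamma(\sigma_n)$. The angle at the $n$th collision is
$$\alpha_n=\gamma\,\ell_{n-1}B(\sigma_n,\sigma_{n-1})=\gamma\lambda^2\big[(1-\rho)(1+2\rho)+O(\lambda)\big],\tag{11}$$
and $(1-\rho)(1+2\rho)\ge1$. A further short hop, of length $\ell$, would require the angle
$$\gamma\ell\big(3\rho\lambda-\ell+O(\ell^2)\big)\le\gamma\ell\big(3\rho\lambda-\tfrac34\ell\big)\le\tfrac34\gamma\lambda^2 .$$
So there is no further short hop. The outgoing geodesic differs from the detached one by $O(\lambda^2)$ and follows it through its transversal collisions. It reaches the final section with coordinate
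$$X_n(\rho,h)=X(h)+O(n^{-6/5}),\tag{12}$$
an analytic function of $(\rho,h)$.

Choose a small $\eta$ such that $h_0$ is the only zero of $X$ in $[h_0-\eta,h_0+\eta]$. Consider the rectangle $[0,\frac12]\times[h_0-\eta,h_0+\eta]$. For large $n$, $X_n$ has opposite signs on the sides $h=h_0\pm\eta$, so a component of its zero set joins $\rho=0$ to $\rho=\frac12$. This component is semianalytic, and hence contains a path $\Pi_n$ joining those two sides. By (12), $h\to h_0$ uniformly on $\Pi_n$, at the rate $O(n^{-6/5})$ if $X'(h_0)\neq0$.

Every orbit on $\Pi_n$ joins two symmetric states, and is therefore periodic. Let $G$ be the map between the two sections, and let $(m_{ij})$ be its derivative in the coordinates $(X,P)$. The return map is $\mathcal RG^{-1}\mathcal RG$. As usual for symmetric orbits (compare [16]), its trace is
$$2(m_{11}m_{22}+m_{12}m_{21})=2+4\mu,\qquad\mu=m_{12}m_{21}=m_{11}m_{22}-1.\tag{13}$$
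We shall show that $\mu$ takes both values $0$ and $-1$ on $\Pi_n$.

**Both columns satisfy Lemma 2.** The variation with $\delta X=0$ at $O$ has $\xi_0=0$, and we choose its sign so that $\xi_1>0$.

The variation with $\delta P=0$ and $\xi_0>0$ has $\delta\alpha=0$, because $|v|$ is stationary along the wall at $O$. Thus
$$c_0^+(\xi_1-\xi_0)=-\Big[\frac{\gamma'}{\gamma}(\sigma_0)+\Gamma(\sigma_0,\sigma_1)\Big]\xi_0 .$$
Up to $O(\ell_0)$, the bracket is the logarithmic derivative of $|\sigma|\gamma(\sigma)$. By (6), this function is proportional to $k^{1/3}|\sigma|^{2/3}$. Symmetry gives $k_\sigma=0$ at $O$, so the bracket equals $2/(3\sigma_O)+O(\ell_0)<0$. Hence $\xi_1>\xi_0$.

Both variations therefore have $0<\xi_{n-1}<\xi_n$.

**The outgoing Jacobi fields.** Vary the first expression in (11), and use (2) with $k\,\delta s=6\gamma\rho\lambda\,\xi_n$. Just after the $n$th collision, either variation has
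$$J=O(\lambda^2)\,\xi_n,\qquad J'=\gamma\lambda\big[(10\rho-1)\xi_n-(2+\rho)\xi_{n-1}+O(\lambda)\xi_n\big].$$
For large $n$ the bracket is at most $-\xi_n/2$ at $\rho=0$, and at least $\xi_n$ at $\rho=\frac12$. So $J'$ has opposite signs at the two ends of $\Pi_n$, and $|J/J'|=O(\lambda)$ at both ends.

The linear map from $(J,J')$ to the final $(\delta X,\delta P)$ converges, uniformly on $\Pi_n$, to the corresponding map along the detached orbit at $h_0$. The limit is invertible. Hence one of $\delta X$ and $\delta P$ has the form $g_1J+g_2J'$, with $g_1$ bounded and $g_2$ bounded away from zero. For each of our two variations, this coordinate changes sign along $\Pi_n$.

Thus each entry in one row of $(m_{ij})$ vanishes somewhere on $\Pi_n$. Where the off-diagonal entry vanishes, $\mu=0$. Where the diagonal entry vanishes, $\mu=-1$.

**Islands.** Choose a subpath from $\mu=0$ to $\mu=-1$ whose interior has $-1<\mu<0$. By (13) its orbits are elliptic, and their traces fill $(-2,2)$.

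Let $P_0$ be the initial momentum. Then $\partial_\rho P_0\ne0$, since otherwise the whole variation $\partial_\rho$ would vanish. On the interior of the subpath we therefore have $\partial_\rho X_n=m_{12}\,\partial_\rho P_0\ne0$. This interior is thus an analytic graph $\rho=\rho(h)$ over an interval $I_n$.

The trace is a nonconstant analytic function on $I_n$, so the rotation number is Diophantine for almost every $h\in I_n$. All collisions are transversal, so the return map is analytic near its fixed point. Herman's theorem now gives part (a). ∎

### C. Existence and accumulation of closing energies

We turn to Theorem 1(b).

**Existence.** Write the upper right wall as $y=f(x)$, $0\le x<x_{\max}$. Then
$$H=f-\frac{1+f'^2}{2f''},\qquad\frac{dH}{dx}=\frac{(1+f'^2)f'''}{2f''^2},$$
so admissibility gives $f'''<0$ for $x>0$. The first flight of the detached orbit is the graph of the quadratic Taylor polynomial $p$ of $f$ at $x_D$. Taylor's formula gives $p<f$ on $[0,x_D)$.

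As $x_D\to0$ we have $p(0)\to f(0)>y_O$. As $x_D\to x_{\max}$ we have $p(0)\to-\infty$, because $|f''|\asymp|f'|^3\to\infty$. So the analytic function $p(0)-y_O$ changes sign at some energy.

At that energy the concave graph of $p$ lies above the chord $OD$ and below $f$. It therefore stays inside the table and meets the wall transversally at $O$. The landing coordinate changes sign together with $p(0)-y_O$, so this is a closing energy.

**Accumulation.** Let $h_0$ be any closing energy. The continuation of the detached orbit beyond $(X(h),P(h))$ is the image under $\mathcal R$ of the backward orbit of $(-X(h),P(h))$. For $h$ near $h_0$, that backward orbit retraces the detached orbit to the vicinity of $D$.

Let $(z,\theta)$ be the offset and angle of its geodesic on the normal through $D$, measured from the detached geodesic. The map from $(z,\theta)$ to $(X,P)$ is an analytic local diffeomorphism, so
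$$(z,\theta)=X(h)\,\mathbf u(h),\qquad\mathbf u\text{ analytic},\quad\mathbf u(h_0)\ne0 .$$
The smaller of the orders of vanishing of $z$ and $\theta$ at $h_0$ is therefore the order of $X$, which is odd.

A geodesic tangent to the wall at a small $\sigma$ has $|\theta|\asymp\sigma^2$ and $|z|\asymp|\sigma|^3$. Tangency along a sequence $h\to h_0$ would force $2\operatorname{ord}z=3\operatorname{ord}\theta$, making the smaller order even. Hence there is no tangency for $h$ in some interval $(h_0,h_1]$, and $h_1$ can be taken arbitrarily close to $h_0$.

The detached geodesic, extended backwards, crosses the wall at $D$ with cubic contact. So our nearby backward orbit has a collision near $D$. This collision is transversal and analytic in $h\in(h_0,h_1]$, and its position $\sigma$ and angle tend to zero as $h\to h_0$. By (10), the preceding collisions have $\sigma<0$, and Lemma 1 applies to them.

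Let $\sigma^{(j)}(h)$ be the $j$th preceding collision. Take the first $j$ for which $\sigma^{(j)}(h_1)<\sigma_O$. For this fixed $j$ we have $\sigma^{(j)}(h)\to0$ as $h\to h_0$. As $h$ increases, $\sigma^{(j)}$ remains defined and analytic at least until it has passed $\sigma_O$. So $\sigma^{(j)}-\sigma_O$ changes sign at a point of $(h_0,h_1)$, and that point is a closing energy. This completes the proof of Theorem 1. ∎

### D. Oval

The convex ovals studied in Ref. [1] have polar equation $R=1+\epsilon\cos2\vartheta$, with $0\le\epsilon<1/5$. With $u=\epsilon\cos2\vartheta$,
$$\kappa=\frac{1+8\epsilon^2+6u-3u^2}{(1+4\epsilon^2+2u-3u^2)^{3/2}}>0 .$$
The derivative $d\kappa/du$ has the sign of $1+(16\epsilon^2-1)u+11u^2-3u^3$, which is positive. Thus $\kappa_\phi\le0$ on the upper right wall, and
$$\frac{dH}{d\phi}=\frac{3\sin\phi}{2\kappa}+\frac{\kappa_\phi\cos\phi}{2\kappa^2}>0 .$$
All these ovals are admissible.

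### E. Ellipse

First take the unit circle, with $D=(\sin\psi,\cos\psi)$ and $c=\cos\psi$. Then $h=3c/2$, and the velocity at $D$ is $\sqrt c\,(-c,\sin\psi)$. Along the flight,
$$x^2+y^2-1=\tfrac14t^3\big(t-4\sqrt c\,\sin\psi\big).$$
The particle lands at $(-\sin3\psi,\cos3\psi)$ with velocity $\sqrt c\,(-c,-3\sin\psi)$. This is the classical triple-angle rule for a pendulum whose string goes slack.

Stretching the axes preserves vertical parabolas and their order of contact with the wall. The same rule therefore holds for the eccentric angle of an ellipse with horizontal semiaxis $a$ and vertical semiaxis $b$. Here
$$H=\frac{3bc}{2}+\frac{(a^2-b^2)c^3}{2b}.$$
Its derivative in $c$ is positive, so every such ellipse is admissible. The landing point crosses $O$ with nonzero derivative at $\psi=\pi/3$. This gives the closing energy
$$E_*=g\,\frac{a^2+27b^2}{16\,b},\tag{14}$$
and the intervals $I_n$ lie within $O(n^{-6/5})$ of it.

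For $a=1.2$ and $b=1$ we get $E_*=0.88875$, between the reported values $0.824$ and $0.9$. For the unit circle, $E_*=7/8$.

### F. Circle

The second flight gives closing energies between the values reported for the circle. Put
$$w=4c^2,\qquad K=1+(4-w)^2(1-w),\qquad L=w(4-w)(3-w)-3 .$$
Reflecting the landing velocity shows that the second flight starts from
$$(x_1,y_1)=\big((1-w)\sin\psi,\ (w-3)c\big),\qquad v=\big(-c^{3/2}K,\ \sqrt c\,L\sin\psi\big).$$

For $\frac15\le c\le\frac14$ we have $L<0$, and the parabola meets the axis at height
$$Y=(w-3)c+(1-c^2)\Big[\frac{(1-w)L}{cK}-\frac{(1-w)^2}{2c^3K^2}\Big].$$
Substitution gives $Y(\frac15)<-1.18$ and $Y(\frac14)>-0.92$, so $Y+1$ changes sign. At the zero, the flight lies in the triangle with vertices $(x_1,y_1)$, $(0,y_1)$ and $O$, and it reaches $O$ transversally. Hence there is a closing energy with
$$0.65<E<0.6875 .$$

For $0.39\le w\le0.40$ we have $0<L<0.75$. The flight rises to an apex with $y<0$ and
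$$x=\big[1-w-\tfrac14wKL\big]\sin\psi .$$
The bracket exceeds $0.02$ at $w=0.39$ and is below $-0.05$ at $w=0.40$. Where it changes sign, the flight up to the apex lies in the rectangle $[0,x_1]\times[y_1,0]$, and so inside the disc. Hence there is a closing energy with
$$0.734<E<0.738 .$$

Thus the reported energies $0.58$, $0.72$ and $0.8$ are separated from one another by infinitely many families of islands.

## V. Ergodicity

The islands above arise because $k$ passes continuously through zero. We now let $k$ jump from positive to negative values. By (1), gravity allows this while the table remains strictly convex.

Let $r(\phi)$ be positive, even and analytic near $[-\pi,\pi]$, with
$$(\log r)''<0,\qquad r(0)<2r(\pi).\tag{15}$$
Consider the arc $(x,y)(\phi)=\int_0^\phi r(t)(\cos t,\sin t)\,dt$. Since $r$ decreases on $[0,\pi]$, we have $x(\pi)>0$.

For $0<\delta<\pi/2$, call the part $|\phi|\le\pi-\delta$ the *bowl*. Close it by the circular arc tangent to it at both ends, which we call the *roof*. The roof has curvature $\kappa_0=\sin\delta/x(\pi-\delta)$. The resulting table $Q_\delta$ has a $C^1$ wall whose curvature lies between positive constants. The wall is analytic except at the two *junctions*.

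**Theorem 2.** *There is $h_*$, depending only on $r$, such that whenever*
$$h_*\le h<\frac{\cos^3\delta}{2\kappa_0},\tag{16}$$
*the gravitational billiard in $Q_\delta$ is ergodic and has a positive Lyapunov exponent almost everywhere.*

The upper bound tends to infinity as $\delta\to0$. An example is $r=1-\beta\phi^2$ with $0<\beta<1/(2\pi^2)$. For small $\beta$ and $\delta$, these tables are arbitrarily $C^1$-close to the unit circle.

### A. Invariant cones

Rescale the Jacobi metric to $(1-y/h)(dx^2+dy^2)$. It is analytic in $1/h$ and Euclidean at $1/h=0$. Below, $o(1)$ refers to $h\to\infty$, uniformly under (16), and $c$ denotes positive constants.

On the bowl, $k=1/r+o(1)$. On the roof, $k<0$ by (1) and (16). As graphs over $x$, the roof has second derivative at least $-\kappa_0/\cos^3\delta$, while a nonvertical flight has second derivative $-1/v_x^2\le-1/(2h)$. The height of a flight minus the height of the roof is thus strictly concave. Hence no flight touches the closed roof twice, and this is clear for vertical flights as well.

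Let $T$ be the return map to the bowl, on the rectangle with coordinates $(s,-\cos\alpha)$. Every return is either direct or has exactly one reflection at the roof.

On the bowl put $d=\sin\alpha/k$. There is a fixed $q<1$ such that, for large $h$,
$$d\le q\tau\tag{17}$$
for every flight of length $\tau$ starting or ending at that collision. Indeed, (16) makes $\kappa_0$ small, so by Blaschke's rolling theorem the tangent disc of radius $r(\pi)$ lies inside $Q_\delta$. Along the flight, the squared Euclidean distance to its centre has initial derivative $-2r(\pi)\sin\alpha$ and second derivative $2+o(1)$ with respect to Euclidean length. Therefore $\tau\ge(2r(\pi)-o(1))\sin\alpha$. Since $d\le(r(0)+o(1))\sin\alpha$, (17) follows from (15).

Use the tangent coordinates $U=k\,\delta s$ and $V=d\,\delta\alpha$, in which the invariant area form is the standard one.

**Lemma 3.** *For large $h$, $DT=\pm(a_{ij})$ with all $a_{ij}>0$. For a direct return from $\phi$ to $\tilde\phi$, both $a_{11}$ and $a_{22}$ are at least $1+c(\tilde\phi-\phi)^2$. For a return through the roof, both are at least $1+c$.*

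*Proof.* Let $C$ and $S$ be the final values of the Jacobi fields with initial data $(1,0)$ and $(0,1)$. At the roof we drop an overall sign. By (2), $J$ is then continuous there and $J'$ increases by $2|k|J/\sin\alpha$. With tildes marking the final collision, (2) gives
$$a_{11}=\frac{S-dC}{\tilde d},\qquad a_{12}=\frac{S}{d\tilde d}.$$
The Gaussian curvature is $o(1)$ and the roof disperses, so $S>0$. By time reversal, $a_{22}$ is the entry $a_{11}$ of the reversed return. Also $a_{21}=(a_{11}a_{22}-1)/a_{12}$. It is thus enough to bound $a_{11}$.

Consider a roof return with legs of lengths $\tau_1$ and $\tau_2$. The field with initial data $(-d,1)$ has final value $S-dC$. By (17), it reaches the roof with $J\ge(1-q-o(1))\tau_1>0$ and $J'\ge1-o(1)$. Reflection increases $J'$, so $S-dC\ge(1-o(1))\tau_2$. Applying (17) again gives $a_{11}\ge(1-o(1))/q$.

For a direct return we may assume $\phi<\tilde\phi$, by mirror symmetry. Put $W=S-dC-\tilde d$. Joining any two points of the full arc by their nearly straight geodesic makes $W$ an analytic function of $(\phi,\tilde\phi)\in[-\pi,\pi]^2$ and $1/h$. With $\Delta=\tilde s-s$, Eq. (3) gives
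$$d=\frac\Delta2+\frac{k_s\Delta^2}{6k}+O(\Delta^3),\qquad\tilde d=\frac\Delta2-\frac{k_s\Delta^2}{6k}+O(\Delta^3).$$
Moreover $S=\Delta+O(\Delta^3)$ and $C=1+O(\Delta^2)$. So $W$ vanishes to third order on the diagonal for every $h$, and $W/(\tilde\phi-\phi)^3$ is also analytic.

At $1/h=0$ we use Wojtkowski's computation [4]. Let $\chi$ be the angle between the tangent to the arc and the chord, and let $\zeta\ge0$ be the distance from the chord, so that $\zeta_s=-\sin\chi$. Two integrations by parts give
$$\tau=\int r\,d(\sin\chi)=d+\tilde d-\int r_{ss}\,\zeta\,ds .$$
Here $r_{ss}=(\log r)''/r<0$, so $W=\int|r_{ss}|\,\zeta\,ds$. This is positive off the diagonal and asymptotic to $|r_{ss}|\Delta^3/(12r)$ near it.

Thus $W/(\tilde\phi-\phi)^3$ is positive on the closed triangle $\phi\le\tilde\phi$ at $1/h=0$. By compactness it stays above a positive constant for large $h$. Since $a_{11}-1=W/\tilde d$ and $\tilde d=O(\tilde\phi-\phi)$, the lemma follows. ∎

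### B. Local and global ergodicity

For a matrix $\pm(a_{ij})$ with positive $a_{ij}$ and determinant one, define its *expansion* to be $\sqrt{a_{11}a_{22}}+\sqrt{a_{12}a_{21}}$. Let $\mathcal S_n^\pm$ be the singular set of $T^{\pm n}$. In dimension two, the Main Theorem of Ref. [5, §7] applies to an area-preserving map under the following hypotheses.

1. Phase space splits into finitely many compact domains, each mapped homeomorphically onto its image and diffeomorphically in its interior. The first two derivatives are bounded by a negative power of the distance to the boundary of the domain. Each $\mathcal S_n^\pm$ is a finite union of compact $C^1$ arcs meeting only at endpoints.
2. $DT$ preserves a continuous cone field.
3. The tangents of $\mathcal S_1^-$ lie strictly inside the cones, and those of $\mathcal S_1^+$ lie strictly outside.
4. $\|DT^nv\|\ge c\|v\|$ for all $n\ge1$ and all vectors $v$ in the cones.
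5. The expansion of $DT^n$ tends to infinity at almost every point of $\mathcal S_1^-$, with respect to length. The same holds backwards in time on $\mathcal S_1^+$.

Its conclusion is that an interior point at which some $T^n$ is smooth, with expansion greater than $3$, has a neighbourhood contained in one ergodic component. We check the hypotheses for the cone $UV\ge0$.

*Hypothesis 1.* There are three kinds of return: direct with $\phi<\tilde\phi$, direct with $\phi>\tilde\phi$, and through the roof. The returns of one kind, together with their limits, form a compact family on which the initial and final states are continuous. Either state determines the return within its family, since a flight cannot be tangent to the interior of the bowl or touch the roof twice. So $T$ extends to a homeomorphism on the closure of each of the three sets.

The graphs of these maps and of their compositions are defined by analytic equations and inequalities in variables ranging over compact sets. They are therefore globally subanalytic. This gives finitely many components, the required structure of $\mathcal S_n^\pm$, and, by the Łojasiewicz inequality, the derivative bounds [17].

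*Hypotheses 2 and 4.* By Lemma 3 the cone is preserved, and neither $|U|$ nor $|V|$ decreases for vectors in it. Since $k\asymp1$ on the bowl, $|U|+|V|$ is uniformly equivalent to the Euclidean norm in the coordinates $(s,-\cos\alpha)$.

*Hypothesis 3.* At an interior point of phase space on $\mathcal S_1^-$, the incoming flight either starts at a junction or is tangent to the roof. In both cases the variation along $\mathcal S_1^-$ has $J=0$ at that point of the flight, and we normalize $J'=1$ there. On arrival, after a length $\tau$, we have $J=(1+o(1))\tau$ and $J'=1+o(1)$. By (2) and (17),
$$U=J/\tilde d>0,\qquad V=J-\tilde dJ'>0 .$$
Time reversal gives the statement for $\mathcal S_1^+$.

It follows that all past singular curves are strictly increasing and all future singular curves are strictly decreasing. Only countably many interior points are therefore singular in both time directions.

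*Hypothesis 5.* Take an interior point with nonsingular future. Suppose that all its late returns were direct short hops. They would all go in the same direction along the bowl, so their lengths $\ell_j$ would be summable. But (3) gives $\ell_{j+1}=\ell_j+O(\ell_j^2)$, so $1/\ell_j$ grows at most linearly and the sum diverges.

Hence infinitely many returns have $a_{11},a_{22}\ge1+c$. Each diagonal entry of a product of positive matrices is at least the product of the corresponding diagonal entries. So the expansion of $DT^n$ tends to infinity. This covers all but countably many points of $\mathcal S_1^-$, and time reversal covers $\mathcal S_1^+$.

*Proof of Theorem 2.* The local theorem now applies at every interior point with nonsingular future. By time reversal it also applies at every interior point with nonsingular past. These points form the complement of a countable set in an open rectangle, and this complement is connected. Hence $T$ is ergodic. Almost every orbit returns to the bowl in bounded time, so the flow is ergodic too. The Lyapunov exponent of $T$ is at least the space average of $\log a_{11}$, which is positive by Lemma 3. ∎

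## VI. Conclusions

In the range where circular, elliptic and oval gravitational billiards look ergodic, a sliding particle leaves the wall, and this produces stable orbits. Islands accumulate on an uncountable set of energies, which includes (14) for every ellipse. The orbits have arbitrarily many nearly tangent collisions, which may make them hard to detect numerically. Theorem 1 also gives a simple test for a proposed interval of ergodicity: a single sign change of $X(h)$ along the detached orbit refutes it.

When the geodesic curvature jumps across zero, conditions (15) and (16) give ergodicity at every energy of an interval. Gravity makes the convex roof dispersing, so the table needs neither corners nor flat sides.

Several questions remain open. We have not decided whether the circle is ergodic at any individual energy reported in Ref. [1]. We expect closing energies to be dense in the range (5), which would exclude every interval of ergodicity there, but we have not proved this. Theorem 2 requires high energy and two jumps of curvature, so the existence of an ergodic $C^\infty$ convex gravitational billiard is also still open.
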